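\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TIME}{\mathsf{t}(n,\sigma)}
\newcommand{\sig}{\mathtt{sig}}
\newcommand{\per}{\mathtt{per}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathbb{F}_5}
\newcommand{\tO}{\tilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A framework for string kernels in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two strings of total length $n$ on a constant alphabet fit in $O(n/\log n)$ memory words, but the known algorithms for their kernels take $\Omega(n)$ time. We compute the $k$-mer kernel, the substring kernel, length-weighted kernels and the minimal absent words kernel exactly, in deterministic $O(n/(\sqrt{\log n}\,(\log\log n)^{\gamma}))$ time and in $O(n)$ bits of space, where $\gamma>0$ is a constant. The same bounds hold for $k$-mer complexity and, up to an inverse-polynomial error, for empirical entropy and for kernels with Markovian corrections, even for $n^{0.99}$ values of $k$ at once. The time remains $o(n)$ on every alphabet of size $2^{o(\sqrt{\log n})}$. Our bound is also below the $n/\sqrt{\log n}$ barrier of packed string processing: as by-products, we obtain faster algorithms for dictionary matching, for the length of a longest common substring, and for counting inversions.
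\end{abstract}

\section{Introduction}

Let $T^1$ and $T^2$ be strings of total length $n$ on an alphabet of size $\sigma$. A \emph{composition vector} $\mathbf{T}^i$ has one coordinate for each string in some family, and the coordinate stores a possibly corrected frequency of that string in $T^i$. The corresponding \emph{kernel} is $\kappa(\mathbf{T}^1,\mathbf{T}^2)=\langle\mathbf{T}^1,\mathbf{T}^2\rangle/\sqrt{\langle\mathbf{T}^1,\mathbf{T}^1\rangle\langle\mathbf{T}^2,\mathbf{T}^2\rangle}$. By computing a kernel \emph{exactly} we mean computing these three inner products exactly. Belazzougui and Cunial \cite{BC15} obtain many kernels and complexity measures from one enumeration of the nodes of a suffix tree, driven by the Burrows-Wheeler transform. Starting from the strings, their method takes randomized $O(n)$ time and $O(n\log\sigma)$ bits, and randomization was later removed \cite{BCKM20,MNN17}. To our knowledge, $O(n)$ is still the best time known for these problems, even for the $k$-mer kernel of binary strings with a single, arbitrary $k$.

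Linear time need not be optimal, since the input occupies $O(n/\log_\sigma n)$ words. The Burrows-Wheeler transform \cite{KK19}, a longest common substring \cite{CKPR21}, and a shortest unique or absent substring \cite{CMPVZ26} can all be found in $O(n\log\sigma/\sqrt{\log n})$ time. The last two problems ask for one extremal string, whereas a kernel is a sum to which $\Theta(n)$ suffix tree nodes can contribute. Moreover, $n/\sqrt{\log n}$ has been regarded as a barrier on binary strings: Kempa and Kociumaka \cite{KK25} show that beating it, for any of several problems, requires a faster algorithm for dictionary matching. The $k$-mer kernel is subject to the same obstacle (Section~\ref{sec:kmers}).

In this paper we go below both $n$ and $n/\sqrt{\log n}$. Let $\gamma=2\cdot10^{-6}$ and
\[
\TIME=\frac{n\log\sigma}{\sqrt{\log n}\,(\log\log n)^{\gamma}}+\frac{n\log^2\sigma}{\log n}.
\]
This is $o(n\log\sigma/\sqrt{\log n})$, and thus $o(n)$, whenever $\log\sigma=o(\sqrt{\log n})$. Our main result (Theorem~\ref{thm:main}) concerns piecewise polynomial functions of the frequencies of $aWb$, $aW$, $Wb$ and $W$ in the two strings, where $a$ and $b$ are characters. After a deterministic preprocessing in $O(\TIME)$ time and $O(n\log\sigma)$ bits, we can sum such a function over \emph{all strings $aWb$ in any range of lengths} in $n^{o(1)}$ time. Sections \ref{sec:kmers} to \ref{sec:markov} derive kernels and complexity measures from this result, with no assumption on periodicity or on the length of repeats. The factor $(\log\log n)^\gamma$ comes from a faster construction of wavelet matrices (Section~\ref{sec:wavelet}), based on the XOR circuit behind the recent integer multiplication algorithm of OpenAI \cite{OpenAI26}. This construction also improves the $O(n\sqrt{\log n})$ bound of Chan and P\u{a}tra\c{s}cu for counting inversions \cite{CP10}. The factor is of theoretical interest only, and without the circuit all our results hold with $\gamma=0$.

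We do not reach the input size $O(n/\log_\sigma n)$: doing so would solve dictionary matching in optimal time, which remains open. Our space matches the bound of \cite{BC15} from the input strings, not its $o(n)$ bits on top of a prebuilt index. Some variants in \cite{BC15} are not covered, namely weights that depend on characters (including $D_2^s$ and $D_2^*$), general $p$-norms, the KL-divergence kernel, and profiles with very many columns.

\section{Preliminaries}

\subsection{Strings}

Let $\Sigma=[1..\sigma]$ with $2\le\sigma\le2^{\sqrt{\log n}}$ (for larger alphabets $\TIME\ge n$), let $\#=0$ be a separator, let $T^i\in\Sigma^{n_i-1}\#$ for $i\in\{1,2\}$, and let $n=n_1+n_2$ be larger than a suitable constant. Logarithms are binary. We work on $T=\#T^1T^2\#^n$, and we give \emph{color} $i$ to the positions that come from $T^i$. An \emph{occurrence} of $W\in\Sigma^*$ is a position $j\in[2..n+1]$ with $T[j..j+|W|-1]=W$. We write $f_i(W)$ for the number of occurrences of color $i$, $f(W)$ for the pair $(f_1(W),f_2(W))$, and $\per(W)$ for the smallest period of $W$. The \emph{support} of a pair is the set of its nonzero coordinates.

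A string is \emph{right-maximal} if it is followed in $T$ by two distinct characters. There are $O(n)$ distinct substrings $aWb$ of $T$ such that $W$ is right-maximal. Indeed, $aWb$ identifies an edge of the suffix tree if $aW$ is right-maximal, and an implicit Weiner link otherwise, and there are $O(n)$ of both (see e.g.\ \cite{BC15}).

\subsection{Computing on packed data}\label{sec:packed}

We use the word RAM with words of $\Theta(\log n)$ bits, and all algorithms are deterministic. Strings are packed, with $\lambda=\lceil\log(\sigma+1)\rceil$ bits per character. A \emph{short word} has at most $(\log n)/10$ bits. Functions of short words, like sorting or permuting their fields, are evaluated in constant time by table lookup. All tables are built once, in $O(\sqrt n)$ time and words.

Tables also let us simulate $t$ steps of a fixed multitape Turing machine, with packed tapes, in $O(1+t/\log n)$ time. Indeed, for a small constant $\epsilon>0$, the state and the cells within distance $\epsilon\log n$ of the heads fit in a short word, and they determine the next $\lfloor\epsilon\log n\rfloor$ steps. We can pause this standard simulation to consume and erase the content of a write-only output tape.

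\subsection{Synchronizing sets}\label{sec:sync}

A set $S\subseteq[1..|T|-2\tau+1]$ is \emph{$\tau$-synchronizing} \cite{KK19} if it is \emph{consistent}, i.e.\ whether $i\in S$ depends only on $T[i..i+2\tau-1]$, and \emph{dense}, i.e.\ for $i\le|T|-3\tau+2$ we have $S\cap[i..i+\tau-1]=\emptyset$ iff $\per(T[i..i+3\tau-2])\le\tau/3$. We rely on the following results:

\begin{theorem}[\cite{EK26,KK19,KRRW24}]\label{thm:tools}
After preprocessing $T$ in $O(n/\log_\sigma n)$ time and words, we can:
\begin{enumerate}
\item build a sorted $\tau$-synchronizing set of size $O(n/\tau)$ in $O(n/\tau)$ time, for any $\tau\le|T|/2$ \cite{EK26};
\item sort the suffixes that start in this set in $O(n/\tau)$ time, if $\tau=O(\log_\sigma n)$ \cite{KK19};
\item answer longest common extension (LCE) queries on $T$ and on its reverse in constant time \cite{KK19};
\item find the smallest period of a fragment in constant time, if it is at most half of its length \cite{KRRW24}.
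\end{enumerate}
\end{theorem}

Given $S$, we call a fragment $T[i..e]$ \emph{anchored} if $S\cap[i..e-2\tau+1]\ne\emptyset$. Its \emph{offset} is then $s-i$, where $s$ is the smallest element of the intersection. By consistency, both notions depend only on the string $T[i..e]$. A substring of length at least $3\tau-1$ is unanchored iff its smallest period is at most $\tau/3$: one direction is density, and the other is \cite[Fact~3.3]{KK19}. For consecutive elements $s<s'$ of $S\cup\{0,|T|-2\tau+2\}$, we call $T[s+1..s'+2\tau-2]$ a \emph{stretch}. It is a maximal unanchored fragment, and it contains every unanchored fragment that starts in $[s+1..s']$. Stretches have total length $O(n)$, and two of them overlap by less than $2\tau$ characters.

\section{Building wavelet matrices}\label{sec:wavelet}

Consider a sequence of binary keys of equal length, and stably partition it by the first bit, then by the second bit, and so on. Row $j$ of the \emph{wavelet matrix} \cite{CNO15} lists the $j$th bits of the keys just before the $j$th partition. Building this matrix is the bottleneck of our algorithms, and we speed it up by transposing small matrices faster.

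An \emph{array of order $e$} is a matrix of bit strings of equal length, whose rows and columns are indexed by $\F^e$, and such that each row fits in a short word. The usual transposition algorithm takes $O(e)$ time per row. The circuit on triples in the next proof, its scratch arrays with arbitrary content, and the idea of paying for a change of addresses by its rank, are due to \cite{OpenAI26}. We give a complete proof in the form that we need:

\begin{lemma}\label{lem:transpose}
We can transpose every array in a batch of at least $e$ arrays of order $e$, in $O(e^{1-2\gamma})$ time and $O(1)$ words per row.
\end{lemma}
\begin{proof}
The following operations take constant time per row, and we call them \emph{cheap}: the entrywise XOR $\oplus$ of two arrays, a tabulated permutation of the rows, and a tabulated permutation inside each row, which may depend on the row. The \emph{shear} moves the entry in row $x$ and column $y$ to $(x+y,y)$. Transposition is the sequence $(x,y)\mapsto(x,y-x)\mapsto(y,y-x)\mapsto(y,x)$, i.e.\ one shear between two cheap operations. It is thus enough to bound the time $c(e)$ per row for shearing a batch of at least $e$ arrays. Adding one digit of $y$ to the same digit of $x$ takes constant time per row, since each new row is the union of five masked rows. In particular, $c(e)=O(e)$.

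Let $e\ge46$ and $d=\lfloor e/46\rfloor$. We split indices into blocks $0,\dots,45$ of $d$ digits, and we shear the remaining digits one by one. A \emph{block shear} adds one block of $y$ to the same block of $x$. If we fix the other digits of $x$, and cheaply regroup the other digits of $y$ into larger entries, a block shear of one array becomes a shear of $5^{e-d}\ge d$ arrays of order $d$. It therefore costs $c(d)+O(1)$ per row.

Fix a list of 16 blocks that starts with block $0$. For $M\in\F^{16\times16}$, let $\G_M$ move $(x,y)$ to $(x+My,y)$ on these blocks, where $M$ forms linear combinations of whole blocks. Then $\G_M\G_{M'}=\G_{M+M'}$, and $\G_M$ distributes over $\oplus$. Independent changes of basis of $x$ and of $y$ are cheap, and they turn $M$ into a diagonal matrix of zeros and ones. Hence $\G_M$ costs $\operatorname{rank}M$ block shears.

Let $s$ and $t$ range over the $560$ subsets of size three of $[1..16]$, and write $s\sim t$ if $|s\cap t|=1$. Every $s$ has $3\binom{13}{2}=234$ such neighbors. Let $u_s\in\F^{16}$ be the indicator vector of $s$, let $w_s=u_s-(2,\dots,2)^{\top}$, and let $\Pi_s=3u_sw_s^{\top}$. Since $w_s^{\top}u_t=|s\cap t|-1$ in $\F$, matrix $\Pi_s$ is a projection of rank one, and $\Pi_s\Pi_t=\Pi_t\Pi_s=0$ if $s\sim t$. So $\Id-\Pi_s$ has rank $15$, and $\Id-\Pi_s-\Pi_t$ has rank $14$ if $s\sim t$.

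A \emph{stage} takes arbitrary arrays $X_s$, $Y_s$, and $Z_{st}$ for $s\sim t$. It uses temporary arrays $C_1,\dots,C_{16}$, and it performs the following assignments in order, each for all values of its indices:
\begin{enumerate}
\item $Y_t\gets Y_t\oplus\bigoplus_{s\sim t}Z_{st}$;
\item $Z_{st}\gets\G_{\Pi_s}Z_{st}\oplus X_s$;
\item $X_s\gets\G_{\Id-\Pi_s}X_s$;\quad $C_j\gets\G_{-\Id}\bigoplus_{s\ni j}X_s$;\quad $Y_t\gets Y_t\oplus\bigoplus_{j\in t}C_j$;
\item $Z_{st}\gets\G_{\Id-\Pi_s-\Pi_t}Z_{st}$;\quad $Y_t\gets\G_{\Id-\Pi_t}Y_t\oplus\bigoplus_{s\sim t}Z_{st}$;
\item $Z_{st}\gets\G_{\Pi_t}Z_{st}\oplus X_s$.
\end{enumerate}
Let us express the result in terms of the initial values, writing $\hat X_s=\G_{-\Pi_s}X_s$. Step 3 adds $\hat X_s$ to $Y_t$ exactly $|s\cap t|$ times, so it adds $\hat X_t\oplus\bigoplus_{s\sim t}\hat X_s$. In step 4, array $Z_{st}$ becomes $\G_{\Id-\Pi_t}(Z_{st}\oplus\hat X_s)$, which cancels everything that was added to $Y_t$ except $\hat X_t$. In step 5 the two copies of $\G_{\Id-\Pi_s}X_s$ cancel. The final values are thus
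\[
\G_{\Id-\Pi_s}X_s,\qquad \G_{\Id-\Pi_s}(Y_s\oplus\G_{-\Pi_s}X_s),\qquad \G_{\Id}Z_{st}.
\]
The stage spends $15$ block shears on each $X_s$ and $Y_s$, $1+14+1=16$ on each $Z_{st}$, and $256$ on the temporary arrays.

Matrix $\Pi_s$ is similar to $\operatorname{diag}(1,0,\dots,0)$. We apply this change of basis to both indices of $X_s$ and of $Y_s$ before the stage, and we undo it afterwards. Denoting by $\G$ the shear of block $0$, the stage now performs $Y_s\gets Y_s\oplus\G^{-1}X_s$, and then it shears the other $15$ blocks of $X_s$ and $Y_s$. Negating block $0$ of their column indices, before and after, replaces $\G^{-1}$ by $\G$.

We run three stages, on block $0$ together with blocks $1..15$, $16..30$ and $31..45$, respectively. They use three disjoint sets of arrays $Z_{st}$, and they perform
\[
Y_s\gets Y_s\oplus\G X_s,\qquad X_s\gets X_s\oplus\G^{-1}Y_s,\qquad Y_s\gets Y_s\oplus\G X_s.
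\]
Since block shears commute, this maps $(X_s,Y_s)$ to $(\G^{-1}Y_s,\G X_s)$ and shears blocks $1..45$ of both. We swap the two arrays back, and we turn $\G^{-1}$ into $\G$ by negating block $0$ of the column index of $Y_s$ at the very beginning and at the very end. Finally, we directly shear the $30$ remaining blocks of every $Z_{st}$.

We have sheared all $46$ blocks of $2\cdot560+3\cdot560\cdot234=394240$ arbitrary arrays, using $46\cdot394240-1120+768$ block shears, i.e.\ $46-1/1120$ per array. We split the batch into groups of this size. The $O(1)$ arrays left over are sheared digit by digit, which adds $O(1)$ time per row of the batch. Hence
\[
c(e)\le(46-1/1120)\,c(\lfloor e/46\rfloor)+O(1),
\]
and the time bound follows from $\log_{46}(46-1/1120)<1-2\gamma$. Temporary space decreases geometrically along the recursion.
\end{proof}

Li, Li and Liu use the circuit of \cite{OpenAI26} to sort integers in external memory \cite{LLL26}. We need a counterpart for records packed in words. Let $K=5^e$ be the largest power of five not exceeding $\log^{0.1}n$, and call \emph{digit} a field of $d=\lfloor\log K\rfloor=\Theta(\log\log n)$ bits:

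\begin{lemma}\label{lem:distribute}
Given $N\le n$ packed records of $b$ bits each, where $\log\log n\le b\le\log^{0.6}n$, we can stably sort them by a digit in $O(Nb(\log\log n)^{1-2\gamma}/\log n+\log^{O(1)}n)$ time.
\end{lemma}
\begin{proof}
We cut the sequence into chunks of $K$ short words, each with $r=\Theta(\log n/b)$ records, where $r$ is a multiple of $2K$ and every record is tagged with its $O(\log\log n)$-bit index in the chunk. Note that $r\ge2K^2$. We pad with dummy records, so that there are at least $e$ chunks and all are full.

We sort all chunks simultaneously by digit and tag, using Columnsort \cite{Leighton85} with one word per column. This algorithm sorts an $r\times K$ matrix with such dimensions in four rounds of column sorting, interleaved with four fixed permutations. Two permutations are shifts by $r/2$ in column-major order, and like column sorting they take constant time per word. The other two are the permutation that reads the matrix by columns and writes it by rows, and its inverse. The former sends record $i$ of column $j$ to position $jr/K+\lfloor i/K\rfloor$ of column $i\bmod K$, counting from zero. After grouping the records of every word by $i\bmod K$, this is the transposition of an array of order $e$, so Lemma~\ref{lem:transpose} applies to both.

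A sorted chunk consists of at most $K$ segments with equal digit, which we locate and copy in $O(K)$ time. One pass over the chunks computes the size of each bucket, and a second pass appends each segment to its bucket.
\end{proof}

We can now accelerate the innermost step of the known constructions of wavelet trees \cite{BGKS15,MNV16}:

\begin{theorem}\label{thm:wavelet}
Given $N\le n$ keys of at most $\log n$ bits, we can build their packed wavelet matrix in $O(N\sqrt{\log n}/(\log\log n)^\gamma)+n^{o(1)}$ time and in $O(N)+n^{o(1)}$ words, in addition to the tables.
\end{theorem}
\begin{proof}
Let $b=\Theta(\sqrt{\log n}\,(\log\log n)^\gamma)$ be a multiple of $d$. We produce $b$ rows per phase. A phase starts by packing the next $b$ bits of every key into a record, and it ends by reordering the full keys with a counting sort on such bits, later bits being more significant. This takes $O((N+2^b)\log n/b)$ time overall. Inside a phase we process one digit at a time. We extract the digit from all records, we compute its $d$ rows by $d$ stable partitions of the packed digits, and we sort the records by Lemma~\ref{lem:distribute}. Up to polylogarithmic additive terms, each of the $O(\log n/d)$ digits costs $O(N(d^2+bd^{1-2\gamma})/\log n)$. The total is $O(N\log n/b+Nd+Nb/d^{2\gamma})+n^{o(1)}$.
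\end{proof}

\begin{corollary}
We can count the inversions of a permutation of $[0..n-1]$ in $O(n\sqrt{\log n}/(\log\log n)^\gamma)$ time.
\end{corollary}
\begin{proof}
We append fixed points to make $n$ a power of two, and we build the wavelet matrix starting from the most significant bit. In row $j$, the keys that share their first $j-1$ bits form a block of length $n/2^{j-1}$, in their original order. Inversions are thus in bijection with the pairs formed by a one and a later zero in the same block of a row. Tables count such pairs in $O(n/\log n)$ time per row.
\end{proof}

\section{Summing scores over all strings}\label{sec:scores}

For $a,b\in\Sigma$ and $W\in\Sigma^*$, the \emph{signature} of $aWb$ is the tuple of eight integers
\[
\sig(aWb)=\big(f(aWb),\,f(aW),\,f(Wb),\,f(W)\big),
\]
and $W$ is its \emph{infix}. Let $R=\max\{\sigma,\lceil2^{\log^{1/3}n}\rceil\}$. A \emph{score} is a function $\varphi:[0..n]^8\to\mathbb{Z}$ with two properties:
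\begin{enumerate}
\item[(S1)] $[0..n]$ is partitioned into at most $R$ intervals, called \emph{classes}, and on every product of eight classes $\varphi$ is a given polynomial of degree at most $R$, with integer coefficients of at most $R$ bits.
\item[(S2)] For pairs $u,v,z$, the value $\varphi((0,0),u,v,z)$ depends only on the supports of $u$ and $v$, and it is zero if either is empty.
\end{enumerate}
Property (S2) constrains only strings that are absent from both $T^1$ and $T^2$, and it holds in particular if all such strings score zero. Let $\Phi(k)=\sum_{V\in\Sigma^k}\varphi(\sig(V))$. This section proves the following:

\begin{theorem}\label{thm:main}
Let $T^1$ and $T^2$ be packed strings of total length $n$. Given a score $\varphi$, we can build the following data structure in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space. Given $2\le k_1\le k_2\le n$ and a polynomial $u$ of degree at most $R$ with integer coefficients of at most $R$ bits, it returns $\sum_{k=k_1}^{k_2}u(k)\Phi(k)$ exactly, in $R^{O(1)}=n^{o(1)}$ time.
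\end{theorem}

We group terms by infix, setting $\psi(W)=\sum_{a,b\in\Sigma}\varphi(\sig(aWb))$ and $\Psi(\ell)=\sum_{W\in\Sigma^\ell}\psi(W)=\Phi(\ell+2)$. By (S2), $\psi(W)=0$ if $W$ does not occur. Notation $\tO$ hides factors $R^{O(1)}$, which absorb powers of $\sigma$ and of $\log n$, evaluations of $\varphi$, and arithmetic on its values. We set $D=R^c$ and $B=D^{11}$. The exponents hidden by $\tO$ never depend on $c$, so we can fix the integer constant $c$ so that every bound $\tO(n/D)$ below is $O(n/\log n)$. A computation of this length also fits in $O(n)$ bits. Note that $B=n^{o(1)}$ and $\log B=O(\log R)$.

\subsection{Short infixes}

For short infixes we still visit $O(n)$ suffix tree nodes and Weiner links, as in \cite{BC15}. However, almost all of them can be described with $O(\log R)$ bits, and we visit them on a Turing machine, so that one word operation handles many. Carrying truncated common prefix lengths through a wavelet structure on synchronizing positions is an idea from \cite{CKPR21}.

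\begin{lemma}\label{lem:short}
We can compute $\Psi(0),\dots,\Psi(B-1)$ in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.
\end{lemma}
\begin{proof}
Let $S$ be a $\tau$-synchronizing set with $\tau=\lfloor\log n/(20\lambda)\rfloor$.

\emph{Unanchored infixes.} We cut $[2..n+1]$ into $O(n/\tau)$ blocks, each with at most $B$ positions of one color, and each inside the interval $[s+1..s']$ of one stretch. For a block $[i..j]$, let $e=\min\{s'+2\tau-2,j+B\}$. A fragment shorter than $B$ that starts in the block is unanchored iff it lies in $T[i..e]$. String $T[i..e]$ is either shorter than $3\tau-1$ or has period at most $\tau/3$, so it is determined by its length and by its first $3\tau-1$ characters. Thus $T[i-1..e+1]$, the size of the block and its color have a descriptor of $(3\tau+1)\lambda+O(\log B)\le(\log n)/4$ bits, computable in constant time. We count the blocks with each descriptor. For every distinct descriptor we then list all the relevant occurrences, with their two adjacent characters, and we add up multiplicities by sorting. This gives $\psi(W)$ for all unanchored $W$ shorter than $B$, in $O(n/\tau)+n^{1/4}B^{O(1)}$ time.

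\emph{Lists of occurrences.} For $0\le\delta<B-2\tau$, let $\Lambda_\delta$ list the positions $i$ such that $T[i..i+\delta+2\tau-1]$ has no separator and has offset $\delta$, in the lexicographic order of their suffixes. Let $U_i$ be the longest prefix of $T[i..]$ with no separator and of length at most $B$. The strings in $\Sigma^*$ of length at most $B$ that occur and have offset $\delta$ are exactly the prefixes of length at least $\delta+2\tau$ of the strings $U_i$, $i\in\Lambda_\delta$, and all their occurrences are in $\Lambda_\delta$.

List $\Lambda_{\delta+1}$ arises from $\Lambda_\delta$ by dropping every $i$ with $T[i-1]=\#$ or $i-1\in S$, stably sorting by $T[i-1]$, and decrementing all positions. The lists are disjoint and their sizes do not increase, so
\begin{equation}\label{eq:sizes}
\sum_\delta|\Lambda_\delta|\le n,\qquad\sum_{\delta\equiv0\ (\mathrm{mod}\ \tau)}|\Lambda_\delta|\le|S|+n/\tau=O(n/\tau).
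\end{equation}
We process $\tau$ consecutive lists per \emph{round}, and we store explicit positions only for the first of them. Theorem~\ref{thm:tools} gives $\Lambda_0$. The number of steps that $i\in\Lambda_\delta$ survives follows from the predecessor of $i+\delta$ in $S$, which we keep with $i$, and from the positions of the separators. The first list of the next round is obtained by a counting sort of the survivors on $T[i-\tau..i-1]$, with at most $n^{1/20}$ buckets. There are only $n^{o(1)}$ rounds.

At the start of a round we write a record of $O(\log R)$ bits for each position $i$. It stores the color, $|U_i|$, the number of steps that $i$ survives (capped at $\tau$), and a field $\mathtt{lcp}$ with the length of the longest common prefix of $U_i$ and the previous string in the list, found by an LCE query. We also build the wavelet matrix of the keys $T[i-1]T[i-2]\cdots T[i-\tau]$, writing characters from their least significant bit, and reading $\#$ before the start of $T$. By (\ref{eq:sizes}) and Theorem~\ref{thm:wavelet}, this takes $O(\TIME)$ time over all rounds.

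A Turing machine now generates the records of the other lists in the round. Dropped records stay on the tape, marked as dead, so that the records remain aligned with the wavelet matrix. The next $\lambda$ rows dictate $\lambda$ stable partitions that sort the records by $T[i-1]$. The machine first applies them to a copy, collecting the bits, and undoes them: this attaches $T[i-1]$ to every record of $\Lambda_\delta$. Then it traverses $\Lambda_\delta$ as described below. To move to $\Lambda_{\delta+1}$, it marks the dropped records, folding each of their $\mathtt{lcp}$ fields into the next live record by a minimum, and it applies the partitions. In each partition, the field of a live record becomes the minimum of the live fields after the previous live record sent to the same side, up to its own, or $-1$ if there is no such record. By induction on the partitions, each live record ends up with the common prefix length with the nearest earlier live record that has the same $T[i-1]$, or with $-1$ if there is none. It remains to increment $\mathtt{lcp}$ and $|U_i|$, capping them at $B$, and to decrement the survival counter. This takes $O(\lambda\log R)$ steps per record and per list, thus $O(n\lambda\log R)$ steps in total by (\ref{eq:sizes}).

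\emph{Traversing a list.} The strings of offset $\delta$ form a forest of compact tries. Its nodes are the strings of length $\delta+2\tau$ (the roots), the strings $U_i$, and the branching strings. A scan of the lengths and of the $\mathtt{lcp}$ fields, with a stack, visits the nodes in postorder. For every node $W$ we build the list $E(W)$ of the characters $a\in[0..\sigma]$ that precede $W$, each with its number of occurrences of each color. The list stays on the stack until the parent is visited. The records with $U_i=W$ are consecutive: we radix sort them by $T[i-1]$ and we count them with binary counters, obtaining one more list of the same form. At $W$ we pop this list and the lists of the children, we tag every entry with the total of its list, we radix sort the entries by $a$, and we add them up to get $E(W)$ and $f(W)$. If $|W|<B$, the machine outputs the following reports:
\begin{enumerate}
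\item For all $a,b\in\Sigma$ such that $aWb$ occurs, length $|W|$ and $\sig(aWb)$. Here $f(aWb)$ is an entry in the list of a child, and $f(Wb)$ is its tag.
\item For each of the nine pairs of nonempty supports, length $|W|$ and the number of absent strings $aWb$ such that $f(aW)$ and $f(Wb)$ have these supports. As in \cite{BC15}, this is the number of suitable $a$, times the number of suitable $b$, minus the number of such pairs that occur.
\item For every child $W'$ and every $a\in\Sigma$ in $E(W')$, the range of lengths $[|W|+1..|W'|-1]$ and the signature $(f(aW'),f(aW'),f(W'),f(W'))$.
\end{enumerate}
By (S2), the first two kinds determine $\psi(W)$. A string strictly between $W$ and $W'$ has the same occurrences as $W'$, and all of them are followed by the same character, so the third kind determines its value of $\psi$.

By (\ref{eq:sizes}) there are $O(n)$ nodes in all forests, and $O(n)$ entries that come from records or from children of roots. Every other node with a child is right-maximal in $T$, and the entries of its children correspond to distinct substrings $aWb$. So we handle $O(n)$ entries and reports overall. Call a node \emph{frequent} if it has more than $BD$ occurrences. There are at most $n/(BD)$ frequent nodes of each length, hence $O(n/D)$ in total. Each has at most $(\sigma+1)^2$ entries and costs $\tO(1)$ steps, once its records have been counted. At all other nodes numbers have $O(\log R)$ bits, and we spend $O(\lambda\log R)$ steps per entry. By Section~\ref{sec:packed}, simulating the machine takes $O(n\lambda\log R/\log n)$ time, which is $O(\TIME)$ since $\log R=O(\log\sigma+\log^{1/3}n)$.

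\emph{Consuming the reports.} Every report adds one value to a range of $\Psi$, i.e.\ it changes two cells of a difference array. The reports of frequent nodes go to a separate tape, and we evaluate them one by one in $\tO(n/D)$ time. The other reports have a fixed length of $O(\log R)$ bits. As they are produced, we read $\Theta(\log n/\log R)$ of them at a time as a short word, and we just increment a counter indexed by that word. At the end we decode every distinct word once, in $\tO(n^{1/10})$ total time. The lists on the stack describe disjoint sets of positions, so the tapes always hold $O(n/\tau)$ objects of $O(\log n)$ bits, i.e.\ $O(n\log\sigma)$ bits.
\end{proof}

\subsection{Long infixes}

Long infixes have no short descriptions, so we sum their contributions without visiting them. A \emph{piece of step $p$} is a function of $\ell$ that equals a polynomial in $q$ at the points $\ell=r+qp$, for a fixed $r\in[0..p-1]$ and for $q$ in an interval, and that is zero elsewhere. Its polynomial must have a description of $\tO(1)$ bits and degree $\tO(1)$.

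A \emph{grid} consists of two strings $P,Q\in\Sigma^*$ with constant-time access, of \emph{rows} $I=[x_0..|P|]$, of \emph{columns} $J=[y_0..|Q|]$ with $y_0\ge1$, and of a set $A$ of positions. Cell $(x,y)\in I\times J$ \emph{spells} the string $W_{x,y}$ formed by the last $x$ characters of $P$ and by the first $y$ characters of $Q$. We require every occurrence of $W_{x,y}$ to be $s-x$ for some $s\in A$. Each $s\in A$ is given as a \emph{point} $(x_s,y_s)$, where $x_s$ is the length of the longest common suffix of $P$ and $T[1..s-1]$, and $y_s$ is the length of the longest common prefix of $Q$ and $T[s..]$. Strings of equal length lie on an antidiagonal, which suggests using convolutions:

\begin{lemma}\label{lem:grid}
Let $m\ge1$ and $D^5\le p\le2L$. Consider a grid with at most $p$ rows, at most $2L$ columns, and $O(mL/p)$ points that lie on $O(m)$ distinct rows. We can write $\ell\mapsto\sum_{x+y=\ell}\psi(W_{x,y})$ as a sum of pieces of step one in $\tO(mL/D)$ time.
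\end{lemma}
\begin{proof}
Let $\bar a_x=P[|P|-x]$ and $\bar b_y=Q[y+1]$, using a dummy symbol when the index is out of range. The occurrences of $W_{x,y}$ correspond to the points with $x_s\ge x$ and $y_s\ge y$. Such an occurrence is preceded by $\bar a_x$ if $x_s>x$, and by $T[s-x_s-1]\ne\bar a_x$ if $x_s=x$. It is followed by $\bar b_y$ if $y_s>y$, and by $T[s+y_s]\ne\bar b_y$ if $y_s=y$. We build a range counting tree on the points with each color and each value of $(T[s-x_s-1],T[s+y_s])$. We can then evaluate any $\sig(aW_{x,y}b)$, and thus $\psi(W_{x,y})$, in $\tO(1)$ time.

Assume first that $m\le p/D$. We cut $I$ into the single rows that contain a point and the gaps between them, and we do the same for $J$. When $x$ moves inside a gap the set of points counted does not change, and all occurrences are preceded by one character of $\Sigma$. Since $\psi$ does not depend on the names of the characters, it does not change either. The same holds for columns. So $\psi$ is constant on each of $O(m\cdot mL/p)=O(mL/D)$ rectangles, and the number of cells of a rectangle with $x+y=\ell$ is a sum of at most three linear pieces.

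Assume now that $m>p/D\ge D^4$. We cut the grid into square \emph{tiles} of side $\theta=D^2$, clipped at the border. Let $F(x,y)$ be the pair that counts, by color, the points with $x_s\ge x$ and $y_s\ge y$. The tile with smallest cell $(x,y)$ is \emph{bad} if it contains a point, or if some coordinate of $F$ is in different classes at $(x,y)$ and at $(x+\theta,y+\theta)$. Since $F$ is monotone, each of the $O(L/\theta)$ diagonals of tiles has at most $2R$ bad tiles of the second kind. We evaluate every cell of every bad tile, in $\tO((mL/p+L/\theta)\theta^2)=\tO(mL/D)$ time.

Consider any other tile, and fix $a,b\in\Sigma$. We split its rows by whether $\bar a_x=a$, and its columns by whether $\bar b_y=b$. We claim that, on each of the four resulting parts, each pair in $\sig(aW_{x,y}b)$ is a function of $x$ alone, or a function of $y$ alone, or $F(x+\xi,y+\eta)$ for fixed $\xi,\eta\in\{0,1\}$. Indeed, if $\bar a_x=a$, asking for a preceding $a$ just replaces condition $x_s\ge x$ by $x_s\ge x+1$. If $\bar a_x\ne a$, only points with $x_s=x$ qualify. As the tile contains no point, each of them lies before all its columns or after all of them, so the count does not depend on $y$ inside the part. The argument for $b$ is symmetric, and the claim follows.

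Each coordinate of $F(x+\xi,y+\eta)$ stays in one class, because the tile is not bad. It is also a function of $x$ plus a function of $y$: every point lies outside the rows or outside the columns of the tile, so its contribution depends on one variable only. Hence all eight arguments of $\varphi$ have the form $\alpha(x)+\beta(y)$ on a part, and we find suitable $\alpha$ and $\beta$ by evaluating one row and one column of the part. We further split the rows by the classes of the arguments that depend on $x$ alone, and likewise the columns. On each of the $\tO(1)$ resulting products of a set of rows and a set of columns, $\varphi$ is a single polynomial. Expanding it gives a sum of $\tO(1)$ terms $u(x)v(y)$, where we set $u$ and $v$ to zero outside the two sets. The antidiagonal sums of a term are the convolution of $u$ and $v$, which takes $\tO(\theta)$ time by fast integer multiplication \cite{SS71}. We output each sum as a piece with one point. There are $O(pL/\theta^2)$ tiles, so this takes $\tO(pL/\theta)=\tO(mL/D)$ time.
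\end{proof}

To cover long infixes with grids we use pairs of heavy paths, and groups of runs with the same root. Both decompositions are used in \cite{CMPVZ26} to find a shortest unique substring, and choosing roots from a synchronizing set follows \cite{CMRRWZ25}. Here we must ensure that every string is counted exactly once:

\begin{lemma}\label{lem:long}
After the preprocessing of Theorem~\ref{thm:tools}, we can write the restriction of $\Psi$ to $\ell\ge B$ as a sum of pieces of step less than $D^5$, in $\tO(n/D)$ time.
\end{lemma}
\begin{proof}
We treat separately the lengths in $[L..2L-1]$ for each $L=2^jB\le n$, clipping all pieces to this range. Let $S$ be a $\tau$-synchronizing set with $\tau=\lfloor L/4\rfloor$, so that $|S|=O(n/L)$.

\emph{Anchored infixes.} For each $s\in S$ such that $T[s..s+2\tau-1]$ has no separator, we read $T$ leftwards from $s-1$ and rightwards from $s$, stopping before a separator or after $2L-1$ characters. Using LCE queries, we build the compact trie of the left strings and that of the right strings. We decompose both into heavy paths, so that every explicit or implicit node is on exactly one path and every string meets $O(\log n)$ paths.

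For a left path and a right path, let $A$ contain the positions whose left string meets the former, and whose right string meets the latter at depth at least $2\tau$. The nonempty sets $A$ have total size $\tO(n/L)$, and we list them in that time. We build a grid for each. String $Q$ is the label of the deepest node of the right path, and $J$ contains the depths of that path that are at least $2\tau$. Let $s\in A$ be a position that goes deepest on the left path, say to depth $h$, and let $s^-$ be its predecessor in $S\cup\{0\}$. We set $P=T[s-x_1..s-1]$ with $x_1=\min\{h,s-s^--1\}$, and $I$ contains the depths of the left path that are at most $x_1$. We skip the grid if $I$ is empty. LCE queries give the points.

For every depth $x\le h$ of the left path and every $y\in J$, the string formed by the two nodes starts with $T[s-x..s+2\tau-1]$. If it occurs, it therefore has offset $x$ iff $x<s-s^-$. It follows that every occurrence $i$ of $W_{x,y}$ satisfies $i+x\in A$, as a grid requires. It also follows that every anchored string in $\Sigma^*$ that occurs and is shorter than $2L$ is spelled by exactly one cell of one grid: its offset determines one node in each trie, and thus the two paths. Lemma~\ref{lem:grid}, with $p=2L$ and $m=|A|$, handles all grids in $\tO(n/D)$ time.

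\emph{Grouping runs.} Call \emph{run} a stretch of length at least $3\tau-1$ with no separator. There are $O(n/L)$ runs, of total length $O(n)$, and none can be extended without breaking its period. Every occurrence of a string $W\in\Sigma^*$ with $|W|\ge3\tau-1$ and $\per(W)\le\tau/3$ lies in exactly one run, whose smallest period is $\per(W)$ by the periodicity lemma. This applies to all unanchored infixes of length at least $L$.

We compute the smallest period $p$ of each run by Theorem~\ref{thm:tools}, and we choose as its \emph{root} a rotation of its first $p$ characters that depends only on their set of rotations. If $p<D^5$ we take the smallest rotation, using $O(p)$ LCE queries. Otherwise, let $\tau'$ be the power of two in $(p/2,p]$, and let $S'$ be a $\tau'$-synchronizing set, the same for all runs with this $\tau'$. The run has length at least $8p$ and smallest period larger than $\tau'/3$, so it is anchored with respect to $S'$. By consistency and periodicity, $S'$ contains one of its first $p$ positions, and whether it contains any of these positions depends only on the rotation that starts there. We take the smallest rotation selected in this way. The sets $S'$ have total size $O(n/D^5)$, and the first $p$ positions of distinct runs are disjoint. So we can find all roots, and group the runs by root with LCE queries, in $\tO(n/D)$ time. Consider now a group with root $Z$ of length $p$.

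\emph{Long roots.} If $p\ge D^5$ we use one grid, where $P=Z[2..p]$, $Q$ is the prefix of $ZZ\cdots$ of length $2L$, $I=[0..p-1]$, $J=[3\tau..2L]$, and $A$ contains the occurrences of $Z$ inside the runs of the group. This is a valid grid by the property of runs above, and its points follow from the ends of the runs. Since $Z$ is primitive and $L-p\ge3\tau$, every substring of $ZZ\cdots$ with length in $[L..2L-1]$ is spelled by exactly one cell. Let $m$ be the total length of the runs of the group, divided by $\tau$. There are $O(mL/p)$ points and at most $m$ runs, and all points of a run except the first have $x_s=p-1$. So Lemma~\ref{lem:grid} applies, and the values $m$ add up to $O(n/L)$.

\emph{Short roots.} If $p<D^5$, we fix $x,r\in[0..p-1]$ and $a,b\in\Sigma$. Let $W_q$ be the substring of $ZZ\cdots$ that starts at position $x+1$ and has length $r+qp\in[L..2L-1]$. The occurrences of $W_q$ in one run are the first $\max\{0,q_0-q\}$ terms of a fixed progression with difference $p$, for an integer $q_0$ given by the ends of the run. All but possibly the first are preceded, and all but possibly the last are followed, by the character that continues the period. These two characters, the start of the first occurrence, and the end of the last, do not depend on $q$. Hence the contribution of the run to $\sig(aW_qb)$ is affine in $q$ on each of the ranges $q\le q_0-2$, $q=q_0-1$ and $q\ge q_0$.

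If the group has $\rho$ runs, a sweep gives $O(\rho)$ intervals on which the whole signature is affine. We cut each at the $O(R)$ values of $q$ where a coordinate changes class, and on every resulting interval $\varphi(\sig(aW_qb))$ is a piece of step $p$. Over all $x,r,a,b$ and all groups this takes $\tO(D^{10}n/L)$ time, which is $\tO(n/D)$ since $L\ge D^{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas \ref{lem:short} and \ref{lem:long} write $\Psi$ as a sum of $\tO(n/D)$ pieces. For each of the fewer than $D^{10}$ pairs of a step and a residue, we make the intervals of its pieces disjoint by a sweep. For every $j\in[0..R]$, we multiply each piece by $(\ell+2)^j$, we sum it over its interval in $\tO(1)$ time with the formulas for sums of powers, and we store the prefix sums of these totals. This takes $\tO(n/D)$ time. A query needs two binary searches and $\tO(1)$ partial sums for each step and residue, thus it takes $R^{O(1)}$ time.
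\end{proof}

\section{Kernels and complexity measures of fixed length}\label{sec:kmers}

Let $\mathbf{T}^i_k[V]=f_i(V)$ for $V\in\Sigma^k$. The \emph{$k$-mer kernel} is $\kappa(\mathbf{T}^1_k,\mathbf{T}^2_k)$, and the \emph{$k$-mer complexity} of $T^i$ counts the strings $V\in\Sigma^k$ with $f_i(V)>0$. From now on we ignore strings of length one, whose frequencies can be found in $O(n/\log_\sigma n)$ time by counting short words. Since $n^{0.99}$ queries to Theorem~\ref{thm:main} cost less than the preprocessing, we can handle many lengths together:

\begin{corollary}\label{cor:kmers}
Given any set of at most $n^{0.99}$ values of $k$, we can compute exactly the $k$-mer kernel and the $k$-mer complexities for all of them, in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.
\end{corollary}
\begin{proof}
We use the scores $f_i(V)f_j(V)$ and $[f_i(V)>0]$ for $i,j\in\{1,2\}$, where brackets denote an indicator. The classes are $\{0\}$ and $[1..n]$.
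\end{proof}

\emph{Dictionary matching} asks whether a binary text contains one of a set of binary patterns of a common length $k$. The best previous bound for packed instances of total length $n$ is $O(n/\sqrt{\log n})$, and the conditional lower bounds of \cite{KK25} are relative to this problem. It is a special case of the $k$-mer kernel:

\begin{corollary}
We can solve dictionary matching in $O(n/(\sqrt{\log n}\,(\log\log n)^\gamma))$ time. We can compute the length of a longest common substring of $T^1$ and $T^2$, separators excluded, in $O(\TIME)$ time.
\end{corollary}
\begin{proof}
For the score $f_1(V)f_2(V)$, we have $\Phi(k)>0$ iff the two strings share a $k$-mer. The second claim follows by binary search on $k$. For the first, we take the text as $T^1$, and the patterns joined by a third character as $T^2$.
\end{proof}

The reductions in \cite{KK25} are unaffected, but $n/\sqrt{\log n}$ is not the true complexity of the problem they start from. The same proof shows that any further progress on the $k$-mer kernel carries over to dictionary matching.

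Given frequencies $1\le j_1\le j_2$, row $k$ of the \emph{$k$-mer profile} of $T^1$ counts, for each $j\in[j_1..j_2]$, the strings $V\in\Sigma^k$ with $\min\{f_1(V),j_2\}=j$. One score is enough for an entire row:

\begin{corollary}
If $j_2-j_1\le2^{\log^{1/4}n}$, we can compute any $n^{0.99}$ rows of the $k$-mer profile in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.
\end{corollary}
\begin{proof}
We give score $2^{(\min\{f_1(V),j_2\}-j_1)\lceil\log n\rceil}$ to $V$ if $f_1(V)\ge j_1$, and zero otherwise. This needs at most $R$ classes and $R$ bits. Every count is less than $n$, so the row can be read from the binary representation of $\Phi(k)$.
\end{proof}

Scores can also approximate logarithms and reciprocals. On $[2^j,2^{j+1})$, the Taylor series of $\log x$ and of $1/x$ around $3\cdot2^{j-1}$ converge geometrically, with ratio at most $1/3$. For any constant $C$, we get error $n^{-C}$ by keeping $O(\log n)$ terms and rounding the coefficients to $O(\log^2n)$ fractional bits. We use value zero on class $\{0\}$. Thus every fixed polynomial in the eight arguments, in their logarithms and in their reciprocals is within any prescribed $n^{-C}$ of a function that, multiplied by a power of two, satisfies (S1). If each term has a factor $f_i(aWb)$, which we keep exact, then (S2) holds too, and errors arise only from the at most $n^2$ strings that occur. We apply this to the \emph{$k$-th order empirical entropy} $\mathsf{H}_k(T^1)$:

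\begin{corollary}
For any constant $C$, we can compute $\mathsf{H}_k(T^1)$ with additive error $n^{-C}$ for any $n^{0.99}$ values of $k$, in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.
\end{corollary}
\begin{proof}
By definition, $n_1\mathsf{H}_k(T^1)$ is the sum of $f_1(Wb)\log(f_1(W)/f_1(Wb))$ over all $W\in\Sigma^k$ and all characters $b$ that follow $W$ in $T^1$. Since $W\#$ occurs at most once, this equals $E_k-E_{k+1}$, where $E_k=\sum_{V\in\Sigma^k}f_1(V)\log f_1(V)$ and $0\log0=0$. We approximate $f_1(V)\log f_1(V)$ by a score.
\end{proof}

\section{Kernels and complexity measures of unbounded length}

Let $\mathbf{T}^i_{\infty,g}[V]=g(|V|)f_i(V)$ for $V\in\Sigma^+$. The \emph{substring kernel} is the kernel of these vectors for $g=1$, and the \emph{substring complexity} of $T^i$ counts the strings $V\in\Sigma^+$ with $f_i(V)>0$. Some restriction on $g$ is unavoidable in sublinear time, since the norm of $\mathbf{T}^i_{\infty,g}$ depends on all of $g(1),\dots,g(n_i-1)$. We cover the usual choices, namely ranges of lengths and exponential decay:

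\begin{corollary}
In $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space, we can compute exactly the substring complexities and the substring kernel. The same holds for $\kappa(\mathbf{T}^1_{\infty,g},\mathbf{T}^2_{\infty,g})$ if $g$ is given on each of at most $n^{0.99}$ intervals by an integer polynomial of polylogarithmic degree and coefficient length. If $g(k)=\epsilon^k$ for a rational constant $\epsilon\in(0,1)$, we can compute the kernel in the same bounds with additive error $n^{-C}$, for any constant $C$.
\end{corollary}
\begin{proof}
We use the scores of Corollary~\ref{cor:kmers}, and we issue one query per interval, with $u=g^2$. For $g(k)=\epsilon^k$, length $k$ contributes at most $n^2\epsilon^{2k}$ to each inner product, and a nonzero vector has norm at least $\epsilon$. So the first $O(\log n)$ lengths suffice.
\end{proof}

A string in $\Sigma^+$ is a \emph{minimal absent word} of $T^i$ if it does not occur in $T^i$ but all its proper substrings do. There can be $\Theta(\sigma n)$ such words. Let $\mathbf{T}^i_-$ be the indicator vector of their set $M_i$:

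\begin{corollary}
We can compute exactly $|M_1|$, $|M_2|$, the kernel $\kappa(\mathbf{T}^1_-,\mathbf{T}^2_-)$ and the Jaccard index $|M_1\cap M_2|/|M_1\cup M_2|$, in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.
\end{corollary}
\begin{proof}
Let $\mu_i=[f_i(aWb)=0]\,[f_i(aW)>0]\,[f_i(Wb)>0]$. Functions $\mu_1$, $\mu_2$ and $\mu_1\mu_2$ satisfy (S1) and (S2). Their sums over all lengths count $M_1$, $M_2$ and $M_1\cap M_2$, which determine the other quantities.
\end{proof}

\section{Kernels with Markovian corrections}\label{sec:markov}

A Markovian correction compares the frequency of $V=aWb$ with the one predicted from $aW$, $Wb$ and $W$. Let $e_i=[f_i(aW)>0]\,[f_i(Wb)>0]$, and let $\rho_i=f_i(aWb)f_i(W)/(f_i(aW)f_i(Wb))$ if $e_i=1$, and $\rho_i=0$ otherwise. The corrected vector considered in \cite{BC15}, indexed here by the strings in $\Sigma^*$ of length at least two, is
\[
\mathbf{T}^i_z[V]=g_i(|V|)\,\rho_i-e_i,\qquad g_i(k)=\frac{(n_i-k+2)^2}{(n_i-k+1)(n_i-k+3)}.
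\]
For $k\ge n_i$ we have $\rho_i=0$, and we set $g_i(k)=0$. These coordinates use the whole signature:

\begin{corollary}
For any constant $C$, we can compute $\kappa(\mathbf{T}^1_z,\mathbf{T}^2_z)$ with additive error $n^{-C}$, or detect that one of the vectors is zero, in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.
\end{corollary}
\begin{proof}
We expand $\mathbf{T}^i_z[V]\mathbf{T}^j_z[V]=g_ig_j\rho_i\rho_j-g_i\rho_ie_j-g_j\rho_je_i+e_ie_j$. Function $e_ie_j$ is a score. Functions $\rho_i\rho_j$ and $\rho_ie_j$ have a factor $f_i(aWb)$, so we can approximate them by scores as in Section~\ref{sec:kmers}. The same approximation of reciprocals replaces $g_i$ and $g_ig_j$ by polynomials in $k$ on $O(\log n)$ intervals. Thus $O(\log n)$ queries give each inner product with error $n^{-C'}$, for any constant $C'$. A nonzero coordinate is a rational number with denominator $O(n^4)$, so each squared norm is either zero or $\Omega(n^{-8})$. It suffices to take $C'$ large enough.
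\end{proof}

Finally, \cite{BC15} bounds the useful values of $k$ with the Kullback-Leibler divergence $\mathsf{KL}_k=\sum_Vp(V)\log(p(V)/\tilde p(V))$. Here $V=aWb$ ranges over the $k$-mers of $T^1$, $p(V)=f_1(V)/(n_1-|V|)$, and $\tilde p(V)=p(aW)p(Wb)/p(W)$. For $2\le k<n_1$ the values $p(V)$ add up to one, so
\[
\mathsf{KL}_k=\log\frac{(n_1-k+1)^2}{(n_1-k)(n_1-k+2)}+\frac{1}{n_1-k}\sum_Vf_1(V)\log\rho_1.
\]
The summand is $f_1(V)$ times a signed sum of the logarithms of four arguments. Theorem~\ref{thm:main} therefore gives $\mathsf{KL}_k$ with additive error $n^{-C}$ for any $n^{0.99}$ values of $k$, again in $O(\TIME)$ time and in $O(n\log\sigma)$ bits of space.

\end{document}
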